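# The query complexity of heavy-tailed sampling: a sharp threshold in the tail index

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a factor $d^{o(1)}$, the number of first-order queries needed to sample from $\pi\propto V^{-(d+\nu)/2}$ on $\mathbb R^d$, where $V>0$ and $I\preceq\nabla^2V\preceq\kappa I$. The answer is
$$1+\frac{(\nu_*-\nu)_+^3}{d\,\nu},\qquad \nu_*=\frac{\kappa-1}{\kappa+1}\,d .$$
Above the critical tail index $\nu_*$, the problem is as easy as log-concave sampling. For a fixed tail index it takes $d^{2+o(1)}$ queries, for every fixed $\kappa>1$. The upper bound is a high-accuracy reduction to log-concave sampling that needs no warm start and no finite moments. The lower bound holds for all randomized adaptive algorithms. The same threshold governs the weighted Poincaré inequality.

## 1. Introduction

Fix $\kappa>1$. For $d\ge2$, let $\mathcal V$ be the class of positive $C^2$ functions on $\mathbb R^d$ with $\nabla V(0)=0$ and $I\preceq\nabla^2V\preceq\kappa I$. For $\nu>0$ put
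$$\pi_V\propto V^{-\beta},\qquad \beta=\frac{d+\nu}{2}.$$
The moments of $\pi_V$ are finite exactly for orders less than $\nu$. A quadratic $V$ gives a Student distribution with $\nu$ degrees of freedom.

A query at $x$ returns $V(x)$ and $\nabla V(x)$. Let $Q(d,\nu)$ be the least worst-case expected number of queries of an algorithm whose output is within total variation distance $1/10$ of $\pi_V$ for every $V\in\mathcal V$.

### Previous results

He, Farghly, Balasubramanian and Erdogdu [1] sample these targets by discretizing
$$dX_t=-(\beta-1)\nabla V(X_t)\,dt+\sqrt{2V(X_t)}\,dB_t. \tag{1}$$
Their Wasserstein bounds are polynomial in $1/\varepsilon$; for the Student law with $\nu=3$ the bound is $\tilde O(d^4/\varepsilon^2)$. Their hypothesis covers all of $\mathcal V$ only when $\nu>(\kappa-1)d+2$.

Related classes have been studied under other assumptions.

- Chandrasekaran, Deshpande and Vempala [2] treat convex $V$ with $\beta\ge d-1$, from a warm start and with polynomial dependence on $1/\varepsilon$.
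- He, Mousavi-Hosseini, Balasubramanian and Erdogdu [3] obtain high accuracy using a restricted stable oracle, under a fractional Poincaré inequality.
- Milinanni, Farghly and Yang [4] analyze stereographic samplers on regular convex measures from a warm start. Without radial symmetry, their bound is $O(d^2\log d)$ for tail index of order $d$, and larger than $d^3$ for a fixed tail index.

The heavy-tailed lower bounds in [3, 5] concern particular algorithms. To my knowledge, no polynomial lower bound against all algorithms was known for $\mathcal V$.

For the light-tailed target $e^{-V}$, OpenAI [6] showed that $d^{o(1)}$ queries suffice when $\kappa=2$. We use the following case of an extension by Guo, Yuan, He, Liang, Tao and Chen.

**Theorem A** ([7, Theorem 1]). *Let $U\in C^2(\mathbb R^d)$ have a known minimizer and satisfy $aI\preceq\nabla^2U\preceq\kappa aI$. For every $\alpha>0$ and $\varepsilon<1/4$, the law proportional to $e^{-U}$ can be sampled within total variation $\varepsilon$ using $C_\alpha\kappa(d+\kappa+1/\varepsilon)^\alpha$ gradient queries.*

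### New results

Define
$$\nu_*=\frac{\kappa-1}{\kappa+1}\,d,\qquad \mathcal N=1+\frac{(\nu_*-\nu)_+^3}{d\,\nu}.$$

**Theorem 1.** *Fix $\kappa>1$, $A\ge1$ and $\alpha>0$. For all $d\ge2$ and $1/d\le\nu\le d^A$,*
$$c_\kappa\,\frac{\mathcal N}{\log^9d}\ \le\ Q(d,\nu)\ \le\ C_{\kappa,A,\alpha}\,d^\alpha\,\mathcal N .$$

This gives the following phase diagram.

| Tail index | $Q(d,\nu)$, up to $d^{o(1)}$ |
|---|---|
| $\nu$ fixed | $d^2$ |
| $\nu=d^a$, $0<a<1$ | $d^{2-a}$ |
| $\nu=\theta\nu_*$, $0<\theta<1$ | $d$ |
| $\nu=\nu_*-d^a$, $2/3<a<1$ | $d^{3a-2}$ |
| $\nu\ge\nu_*-d^{2/3}$ | $1$ |

The densities $V^{-\beta}$ and $e^{-V}$ have the same convex level sets and the same oracle. Theorem 1 therefore shows that heavy tails alone make sampling polynomially harder.

The upper bound comes from a black-box reduction. A *log-concave call* requests one sample from $e^{-U}$, where $\nabla U(0)=0$ and $aI\preceq\nabla^2U\preceq3\kappa aI$ for a known $a>0$. In our calls, a query to $U$ costs at most two queries to $V$.

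**Theorem 2.** *Let $\nu>0$, $0<\varepsilon<1/2$ and $L=\log\big((d+\nu+1/\nu)/\varepsilon\big)$. There is an algorithm that samples any $\pi_V$, $V\in\mathcal V$, within total variation $\varepsilon$. In expectation it makes at most $C\mathcal NL^3$ log-concave calls and evaluations of $V$. Each call needs accuracy only $\varepsilon/(C\mathcal NL^3)$. The constant $C$ is polynomial in $\kappa$ and $1/(\kappa-1)$.*

Theorems 2 and A give the upper bound in Theorem 1. This is our only use of [6, 7], which count queries rather than running time. Using the sampler of Fan, Yuan and Chen [8] instead gives, for fixed $\kappa$, an algorithm with $\mathcal N\sqrt d\,L^{O(1)}$ queries and running time polynomial in $d$, $1/\nu$ and $L$.

The last result locates the point where the diffusion (1) stops mixing rapidly. Its spectral gap is
$$\lambda(V)=\inf_f\frac{\mathbb E_{\pi_V}[V|\nabla f|^2]}{\operatorname{Var}_{\pi_V}f},$$
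where $f$ ranges over nonconstant bounded smooth Lipschitz functions.

**Theorem 3.** *(a) If $\nu>\nu_*+2$, then $\lambda(V)\ge(\nu-\nu_*-2)/2$ for every $V\in\mathcal V$.*

*(b) If $d$ is large and $1/d\le\nu\le\nu_*-d^{2/3}\log^2d$, then some $V\in\mathcal V$ has $\lambda(V)\le\exp\big(-c_\kappa(\nu_*-\nu)^3/d^2\big)$.*

The threshold is thus $\beta\approx\frac{\kappa}{\kappa+1}d$. The earlier sufficient conditions on this class required $\beta>d$ [9] or $\beta>(1-\frac1{2\kappa})(d+2)$ [1, Section 6].

### Method and tools

We use the classical representation of $V^{-\beta}$ as a mixture of the densities $e^{-tV}$. The difficulty is to sample $t$. Our main tool is a refinement of the varentropy bound $\operatorname{Var}(tV)\le d$ of Nguyen and Wang (see [10]). The deficit in the refined bound controls two things: the curvature of the law of $\log t$, and the cost of estimating that law.

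The algorithm also uses path sampling [11] and Poisson rejection sampling in the form of [12]. The lower bound hides random bits in cells of coordinate blocks, an idea that Ge, Lee and Lu [13] used for normalizing constants.

We use two standard facts about $\mu\propto e^{-U}$ with $\nabla^2U\succeq aI$; see [14]. The first is the Brascamp–Lieb inequality and the resulting Poincaré inequality:
$$\operatorname{Var}_\mu f\le\mathbb E_\mu\langle(\nabla^2U)^{-1}\nabla f,\nabla f\rangle\le a^{-1}\mathbb E_\mu|\nabla f|^2. \tag{2}$$
The second combines the Talagrand and log-Sobolev inequalities:
$$W_2(\mu',\mu)\le a^{-1}\|\nabla\log(d\mu'/d\mu)\|_{L^2(\mu')}. \tag{3}$$

Below, $c$ and $C$ are positive constants depending only on $\kappa$. In Sections 2–4, $C$ and $1/c$ are polynomial in $\kappa$ and $1/(\kappa-1)$.

## 2. The temperature variable

Put
$$b=\frac{\kappa}{\kappa+1},\qquad \Delta=\beta-bd=\frac{\nu-\nu_*}{2},\qquad \Delta_-=\max(-\Delta,0).$$
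For a potential $U$, write $\mathcal F(U)=-\log\int e^{-U}$. For $s\in\mathbb R$ define
$$U_s(y)=e^sV(e^{-bs}y),\qquad \mu_s\propto e^{-U_s},\qquad \psi(s)=\mathcal F(U_s)-\Delta s .$$
Then $a_sI\preceq\nabla^2U_s\preceq\kappa a_sI$, where $a_s=e^{(1-2b)s}$.

We write $t=e^s$ and $x=e^{-bs}y$. Under $\mu_s$, the variable $x$ has density proportional to $e^{-tV}$. Moreover,
$$e^{\Delta s-U_s(y)}\,dy\,ds=t^{\beta-1}e^{-tV(x)}\,dx\,dt ,$$
and integrating over $t$ gives $\Gamma(\beta)V(x)^{-\beta}dx$. Hence:
$$\text{if } S\text{ has density}\propto e^{-\psi}\text{ and }Y\sim\mu_S,\text{ then }e^{-bS}Y\sim\pi_V. \tag{4}$$

Expectations in this section are under $\mu_s$. All integrands have polynomial growth and $\mu_s$ has Gaussian tails, so we may differentiate under the integral. From $\psi=-\beta s-\log\int e^{-tV}dx$ we get
$$\psi'=\mathbb E[tV]-\beta,\qquad \psi''-\psi'=\Delta+D,\qquad\text{where } D(s):=bd-\operatorname{Var}(tV). \tag{5}$$

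**Lemma 4.** *Let $I=[s_0,s_1]$ have length at most $1$. Then:*

1. *$0\le D\le d$ everywhere;*
2. *$\int_ID\ge c\,d\,|I|^2$;*
3. *$a_{s_1}^{-1}\,\mathbb E_{\mu_{s_1}}|\nabla U_{s_1}-\nabla U_{s_0}|^2\le C|I|\int_ID$.*

*Proof.* Let $g=\nabla V(x)$ and $H=\nabla^2V(x)$. Then $g=\bar Hx$, where $\bar H=\int_0^1\nabla^2V(\tau x)\,d\tau$. Both $H$ and $\bar H$ have spectrum in $[1,\kappa]$. Set
$$W=\partial_sU_s=t(V-b\,x\cdot g),\qquad r=(1-b)g-bHx.$$
Differentiating in the variables $(y,s)$ gives $\nabla_yW=te^{-bs}r$ and $\partial_sW=W-bt\,x\cdot r$.

*Part 1.* We have $\psi'=\mathbb EW-\Delta$ and $\psi''=\mathbb E\,\partial_sW-\operatorname{Var}W$. Therefore
$$D=-bt\,\mathbb E[x\cdot r]-\operatorname{Var}W .$$
By (2), $\operatorname{Var}W\le t\,\mathbb E[r^\top H^{-1}r]$. Expanding $r$ yields
$$D\ge\frac{t\,\mathbb E\Sigma}{(\kappa+1)^2},\qquad \Sigma:=\kappa\,x\cdot g-g^\top H^{-1}g=x^\top\bar H(\kappa-\bar H)x+g^\top(1-H^{-1})g. \tag{6}$$
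Both terms of $\Sigma$ are nonnegative, so $D\ge0$. The bound $D\le d$ is clear from (5).

We record a consequence. We have $(\kappa+1)r=(1-H)g-H(\kappa-\bar H)x$. The squared norms of these two vectors are at most $\kappa^2g^\top(1-H^{-1})g$ and $\kappa^3x^\top\bar H(\kappa-\bar H)x$ respectively. So $|r|^2\le C\Sigma$, and (2) and (6) give
$$\operatorname{Var}W\le a_s^{-1}\mathbb E|\nabla_yW|^2=t\,\mathbb E|r|^2\le CD. \tag{7}$$

*Part 2.* Let $m(s)=t\,\mathbb E|x|^2=a_s\mathbb E|y|^2$. Integration by parts gives $t\,\mathbb E[x\cdot g]=d$. Hence $m\le d$, and by (6),
$$0\le\kappa m-d=t\,\mathbb E[x^\top(\kappa-\bar H)x]\le CD. \tag{8}$$
By (2), $\operatorname{Var}(a_s|y|^2)\le4m\le4d$. Together with (7), this gives
$$m'=-(2b-1)m-\operatorname{Cov}(W,a_s|y|^2)\le-\frac{2b-1}{\kappa}d+C\sqrt{dD}\le-cd+CD .$$
For $s$ in the left half of $I$, (8) now implies
$$CD(s)\ge m(s)-d/\kappa\ge m(s)-m(s_1)\ge cd|I|/2-C\int_ID .$$
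Integrate over that half and use $|I|\le1$.

*Part 3.* For $s\in I$, put $F_s=U_s-U_{s_0}$ and $h(s)=\mathbb E_{\mu_s}|\nabla F_s|^2$. Then
$$h'=2\,\mathbb E\langle\nabla F_s,\nabla_yW\rangle-\operatorname{Cov}(W,|\nabla F_s|^2).$$
The numbers $a_s$, $s\in I$, differ by at most a factor $e$, so $\|\nabla^2F_s\|\le Ca_s$. By (2), $\operatorname{Var}(|\nabla F_s|^2)\le Ca_sh$. With (7) we get $h'\le C\sqrt{a_{s_1}Dh}$. Since $h(s_0)=0$,
$$h(s_1)\le Ca_{s_1}\Big(\int_I\sqrt D\Big)^2\le Ca_{s_1}|I|\int_ID.\qquad\blacksquare$$

## 3. Estimating free energies

A *link* is a pair $(U,U')$ of $C^2$ potentials, both minimized at $0$, whose Hessians lie between $aI$ and $3\kappa aI$ for a known $a>0$. Its *cost* is
$$a^{-1}\,\mathbb E_{\mu'}|\nabla U'-\nabla U|^2,\qquad \mu'\propto e^{-U'}.$$
A *chain* is a sequence $U^{(0)},\dots,U^{(M)}$ whose consecutive pairs are links. By Lemma 4(3), an interval $I=[s_0,s_1]$ of length at most $1$ gives a link $(U_{s_0},U_{s_1})$ of cost at most $C|I|\int_ID$.

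**Lemma 5.** *Let a chain have $M$ links and total cost $K$, and let $\ell\ge1$. With $C\ell M$ exact log-concave calls and evaluations, one can compute unbiased estimates of all the differences $\mathcal F(U^{(j)})-\mathcal F(U^{(0)})$. Their errors $\mathcal E_j$ satisfy*
$$\mathbb P\Big(\max_j|\mathcal E_j|>C_1K+\tau\Big)\le2e^{-4\ell\tau}\qquad(\tau\ge0),$$
*where $C_1$ depends only on $\kappa$.*

*Proof.* Consider one link, of cost $K_0$. Put $F=U'-U$ and $\theta=1/(6\kappa)$. Since $\|\nabla^2F\|\le3\kappa a$, the potential $U+\lambda F$ is $a/2$-strongly convex for $\lambda\in[-\theta,1+\theta]$. Let $p_\lambda$ be its Gibbs law and let $\phi(\lambda)=\mathcal F(U+\lambda F)$. Then $\phi'=\mathbb E_{p_\lambda}F$ and $\phi''=-\operatorname{Var}_{p_\lambda}F$.

By (3), $W_2(p_1,p_\lambda)\le(4/a)\|\nabla F\|_{L^2(p_1)}$. Since $\nabla F$ is $3\kappa a$-Lipschitz,
$$\|\nabla F\|_{L^2(p_\lambda)}\le(1+12\kappa)\|\nabla F\|_{L^2(p_1)}.$$
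So (2) gives $|\phi''|\le CK_0$ on $[-\theta,1+\theta]$.

Draw $\lambda$ uniformly from $[0,1]$, then draw $Y\sim p_\lambda$. The value $F(Y)$ is an unbiased estimate of $\phi(1)-\phi(0)$. By the mean value theorem, its error $\mathcal E$ satisfies
$$\log\mathbb E[e^{\pm\theta\mathcal E}\mid\lambda]=\phi(\lambda)-\phi(\lambda\mp\theta)\mp\theta\big(\phi(1)-\phi(0)\big)\le2\theta\sup|\phi''|\le C_1\theta K_0 .$$

Average $n=\lceil4\ell/\theta\rceil$ independent copies for each link, and take partial sums along the chain. Let $K_{\le j}$ be the cost of the first $j$ links. For each sign, $\exp\big(n\theta(\pm\mathcal E_j-C_1K_{\le j})\big)$ is a nonnegative supermartingale starting at $1$. The maximal inequality finishes the proof. $\blacksquare$

## 4. The sampler: proof of Theorem 2

Replacing $V$ by $V(\sqrt{V(0)}\,x)/V(0)$, we may assume $V(0)=1$. We treat all calls as exact until Section 4.5. By (4), it suffices to sample $S$.

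Take $\ell=CL$, with $C$ large enough that $e^{-\ell}$ times each polynomial factor arising below is at most $\varepsilon/100$.

### 4.1 An initial interval

Since $1+|x|^2/2\le V\le1+\kappa|x|^2/2$,
$$\psi_0\le\psi\le\psi_0+\tfrac d2\log\kappa,\qquad \psi_0(s):=e^s-\tfrac\nu2s-\tfrac d2\log2\pi .$$
Let $R=\frac d2\log\kappa+\ell$ and $J_0=\{\psi_0\le\min\psi_0+R\}$. Convexity of $\psi_0$ gives $\int_{J_0^c}e^{-\psi_0}\le e^{-R}\int e^{-\psi_0}$. Hence $\mathbb P(S\notin J_0)\le e^{-\ell}$.

With $u=s-\log(\nu/2)$, the interval $J_0$ is $\{e^u-1-u\le2R/\nu\}$. On it, $|u|\le1+2R/\nu$ and $t\le\nu+2R$. Also $\mathbb E[tV]\le t+d$, because $V-1\le x\cdot\nabla V$. Thus
$$|J_0|\le2+4R/\nu,\qquad \operatorname{osc}_{J_0}\psi\le2R,\qquad \sup_{J_0}|\psi'|\le G:=2(d+\nu+R). \tag{9}$$

Put $\psi_{\min}=\min_{J_0}\psi$ and $\Omega=\{s\in J_0:\psi(s)\le\psi_{\min}+\ell\}$. By (9), $\psi\le\psi_{\min}+1$ on an interval of length $\min(|J_0|,1/G)$. Therefore
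$$\mathbb P(S\notin\Omega)\le e^{-\ell}+e^{1-\ell}\max(1,G|J_0|)\le\varepsilon/10. \tag{10}$$

### 4.2 From estimates to samples

A *survey* of an interval $J$ is a randomized procedure that takes a marked point $s\in J$ and returns a step function $\hat\psi$ on $J$. For some constant $c_J$, independent of the marked point, the error $\mathcal E=\hat\psi-(\psi-c_J)$ must satisfy
$$\mathbb P\big(\sup_J|\mathcal E|>1\big)\le e^{-\ell},\qquad \mathbb E\,\mathcal E(s)=0,\qquad \mathbb E\big(|\mathcal E(s)|-1\big)_+\le e^{-\ell}. \tag{11}$$

We build surveys from a grid containing the marked point. We estimate $\psi$ at the grid points by Lemma 5 and extend the estimate as a constant on each cell. Lemma 5 gives (11) provided that:

- at most $e^\ell/2$ chains are used;
- each chain has $C_1K\le1/4$;
- $\psi$ oscillates by at most $1/4$ on each cell.

Suppose we have a survey of an interval $J\supseteq\Omega$. Run it once to get $\hat\psi$, and condition on its error being at most $1$. Then repeat the following steps until a proposal is accepted.

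1. Draw $s\in J$ with density proportional to $e^{-\hat\psi}$, and draw $N\sim\mathrm{Poisson}(4)$.
2. Run $N$ fresh surveys with marked point $s$, obtaining $\hat\psi_1,\dots,\hat\psi_N$. Let $\Xi_j$ be $\hat\psi_j(s)-\hat\psi(s)$, clipped to $[-2,2]$.
3. Accept $s$ with probability $\prod_{j\le N}(2-\Xi_j)/4$.

Given $s$, the acceptance probability is $\exp(-2-\mathbb E\,\Xi_1)$. By (11), $\mathbb E\,\Xi_1$ is within $e^{-\ell}$ of $\psi(s)-c_J-\hat\psi(s)$. So the density of the accepted point is within a factor $\exp(2e^{-\ell})$ of the density of $S$ conditioned on $J$.

The acceptance probability is always at least $e^{-4}$, so the expected number of surveys is $O(1)$. It remains to find an interval $J\supseteq\Omega$ and a survey of it, using $C\mathcal N\ell^3$ calls for each task.

### 4.3 The case $\nu\le\nu_*/2$

Here $\mathcal N\ge cd^2/\nu$ and $G\le Cd\ell$. Take $J=J_0$ and $c_J=0$. Cut $J_0$ into at most $C\ell d/\nu$ pieces of length at most $1$, and let $M=\lceil CG\rceil$.

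For a piece with left endpoint $s$, start a chain at $a_s|y|^2/2$, whose free energy is known. Move to $U_s$ through $M$ equally spaced convex combinations. Under each of these laws $\mathbb E|y|^2\le d/a_s$, so each link costs at most $\kappa^2d/M^2$. Then continue across the piece along a grid of mesh at most $1/M$.

By Lemma 4, the total cost of the chain is at most $Cd/M$. The oscillation on each cell is at most $G/M$. With the constant in $M$ large enough, this is a survey. It uses at most $C\ell M\cdot\ell d/\nu\le C\mathcal N\ell^3$ calls.

### 4.4 The case $\nu>\nu_*/2$

Now $|J_0|\le C\ell$. Put $\Lambda=1+\Delta_-^3/d^2$, and note that $\Lambda\le\mathcal N$.

**Lemma 6.** *Let $J=[s_-,s_+]\subseteq J_0$ and $\rho(s)=\min(1,\,s-s_-,\,s_+-s)$.*

*(a) $\max_J\psi\le\max\big(\psi(s_-),\psi(s_+)\big)+C\ell\Lambda$.*

*(b) If $\operatorname{osc}_J\psi\le B$ and $B\ge\ell\Lambda$, then $\int_J\rho\,(D+|\Delta|)\le CB$, and $\rho|\psi'|\le CB$ on $J$.*

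*Proof.* (a) Suppose the maximum is at an interior point $s_1$, so that $\psi'(s_1)=0$. For $s<s_1$ let $h=\min(1,s_1-s)$. By (5) and Lemma 4,
$$\psi'(s)=-\int_s^{s_1}e^{s-v}\big(\Delta+D(v)\big)\,dv\le\Delta_-h-cdh^2 .$$
The right side is positive only if $h<h_0:=\Delta_-/(cd)$, and it is then at most $\Delta_-h_0$.

The set of such $s\in J$ has measure at most $C\ell h_0$. Indeed, its measure is at most $h_0$ if $h_0\le1$, and at most $|J_0|$ otherwise. Hence $\psi(s_1)-\psi(s_-)\le C\ell\Delta_-h_0^2\le C\ell\Lambda$.

(b) The derivative $\rho'$ equals $1$ on an initial interval of length at most $1$, equals $-1$ on a final interval of the same length, and vanishes elsewhere. Integrating (5) by parts gives
$$\int_J\rho\,(D+\Delta)=-\int_J\rho'\psi'+\int_J\rho'\psi\le3B. \tag{12}$$
This proves the integral bound when $\Delta\ge0$.

Suppose $\Delta<0$, and put $h=\min(1,|J|)$ and $X=\int_J\rho D$. On the middle half of $J$ we have $\rho\ge h/4$. That half splits into intervals with lengths in $[h/4,1]$, so Lemma 4(2) gives $X\ge cdh^2|J|$. Also $\int_J\rho\le h|J|$.

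- If $\Delta_-\le cdh/2$, then $\Delta_-\int_J\rho\le X/2$, and (12) gives $X\le6B$.
- Otherwise $h\le C\Delta_-/d$. Since $|J|\le C\ell h$, we get $\Delta_-\int_J\rho\le C\ell\Delta_-h^2\le C\ell\Lambda$, and (12) gives $X\le CB$.

In both cases $\int_J\rho(D+|\Delta|)\le CB$.

Finally, let $s$ be an interior point of $J$, and let $I$ be the interval of length $\rho(s)$ centered at $s$. Some $s'\in I$ has $|\psi'(s')|\le B/\rho(s)$. On $I$ we have $\rho\ge\rho(s)/2$, so $\int_I(D+|\Delta|)\le CB/\rho(s)$. Integrating $(e^{-v}\psi'(v))'=e^{-v}(\Delta+D(v))$ from $s'$ to $s$ gives $|\psi'(s)|\le CB/\rho(s)$. $\blacksquare$

**Estimating $\psi$ on an interval.** Let $J$ and $B$ be as in Lemma 6(b), and let $2\le M\le e^\ell$. Take two end cells of length $\min(|J|/2,1/(GM))$. Cut the rest of $J$ into cells $I$ with $|I|\le\min_I\rho/M$. This needs at most $CM(|J|+\log(GM))\le CM\ell$ cells.

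By Lemmas 4(3) and 6(b), the chain along this grid has total cost at most
$$\frac CM\int_J\rho D+\frac{Cd}{(GM)^2}\le\frac{CB}{M}.$$
By Lemma 6(b) and (9), $\psi$ oscillates by at most $CB/M$ on each cell. Inserting a marked point preserves both bounds. So $CM\ell^2$ calls give a step function $\hat\psi$ with
$$\sup_J\big|\hat\psi-(\psi-\psi(s_-))\big|\le\tfrac12+CB/M \tag{13}$$
with probability at least $1-2e^{-2\ell}$. For $M=\lceil CB\rceil$ with $C$ large, this procedure is a survey.

**Shrinking the interval.** Let $B_*=C_2\ell\Lambda$, with $C_2$ large. We maintain an interval $J$ and a number $B\ge B_*$ such that
$$\Omega\subseteq J\subseteq J_0\qquad\text{and}\qquad\psi\le\psi_{\min}+B\ \text{ on }J.$$
Start with $J=J_0$ and $B=\max(2R,B_*)$.

While $B>B_*$, apply (13) with $M$ a large constant, so that the error is at most $B/32$. Let $J'$ be the closed convex hull of $\{\hat\psi\le\min\hat\psi+B/8\}$. Since $\ell\le B/16$, we have $\Omega\subseteq J'$. At the endpoints of $J'$ we have $\psi\le\psi_{\min}+3B/16$. Lemma 6(a) then gives $\psi\le\psi_{\min}+B/2$ on $J'$. Replace $(J,B)$ by $(J',\max(B/2,B_*))$.

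After $O(\ell)$ rounds, each using $C\ell^2$ calls, we reach $B=B_*$. The final interval has a survey using $CB_*\ell^2\le C\mathcal N\ell^3$ calls.

### 4.5 Conclusion

By (10), Section 4.2 and a union bound over failed estimates, the algorithm with exact calls has error at most $\varepsilon/2$. Its expected number of calls is at most $C\mathcal N\ell^3$, whether or not the estimates are accurate.

Now couple each inexact call with an exact one until the first disagreement. At the stated accuracy, a disagreement occurs with probability at most $\varepsilon/2$. This proves Theorem 2. $\blacksquare$

## 5. The lower bound in Theorem 1

First, $Q\ge4/5$. Indeed, the targets for $V=1+|x|^2/2$ and $V=a+|x|^2/2$ become singular as $a\to\infty$, so a correct algorithm makes a query with probability at least $4/5$.

Put $\delta=(\nu_*-\nu)/d<1$. If $d$ is bounded or $\delta^3d<\log^6d$, then $\mathcal N\le C\log^6d$, and the bound follows from $Q\ge4/5$. So assume that $d$ is large and $\delta^3d\ge\log^6d$.

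We construct about $d/\nu$ shells of exactly equal mass. Hidden bits then make one shell carry almost all the mass. Notation introduced in this section is local to the construction.

### 5.1 A potential with many equal shells

Let $c_0\le1/4$ be a small constant, fixed in Section 5.2. Set
$$k=\lceil\log_2d\rceil,\qquad m=\lfloor c_0\delta^3d/k\rfloor,\qquad n=mk,$$
$$d'=d-n,\qquad \beta'=\beta-\frac n2,\qquad q=\frac{d'}{2\beta'}=\frac{d'}{d'+\nu}.$$
We have $\nu/d'\le\nu/d+2n/d\le\nu_*/d-\delta/2$. The function $\log\frac{1-u}{1+u}$ has derivative at most $-2$ and equals $-\log\kappa$ at $u=\nu_*/d$. Therefore
$$2q-1\ge e^\delta/\kappa. \tag{14}$$
In particular $1/2<q<1$. Also $1/(1-q)\le2d^2$, because $\nu\ge1/d$.

Let $\Phi_0(u)=\kappa e^{-\delta/4}u^q/q$ and $T=\delta/(2(1-q))$. Choose a smooth nondecreasing $1$-Lipschitz map $\omega:\mathbb R\to[0,T]$ that is the identity on $[T/3,2T/3]$ and is locally constant outside $[0,T]$. Define $\Phi$ by
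$$\Phi'(u)=\Phi_0'\big(e^{\omega(\log u)}\big),\qquad \Phi=\Phi_0\ \text{ on }[e^{T/3},e^{2T/3}].$$
Then $\Phi$ is affine near $0$, and
$$\kappa e^{-3\delta/4}\le\Phi'\le\kappa e^{-\delta/4},\qquad (2q-1)\Phi'\le\Phi'+2u\Phi''\le\Phi'.$$
The Hessian of $x\mapsto\Phi(|x|^2/2)$ has eigenvalues $\Phi'$ and $\Phi'+2u\Phi''$. By (14), they lie in $[1+\delta/5,\ \kappa-\delta/5]$.

Comparing derivatives on each side of $[e^{T/3},e^{2T/3}]$ gives $\Phi\ge\Phi_0$. Hence $\Phi(0)\ge\Phi_0(1)-\Phi_0'(1)=(1-q)\Phi_0(1)$, and $\Phi(u)\ge u$. Thus
$$\frac{\Phi_0}{\Phi}(e^v)\le\min\Big(1,\ \frac{e^{qv}}{1-q},\ 2\kappa e^{-(1-q)v}\Big). \tag{15}$$

Write points of $\mathbb R^d$ as $(x,z)\in\mathbb R^{d'}\times\mathbb R^n$, and put
$$V_0(x,z)=\Phi(|x|^2/2)+\frac\gamma2|z|^2,\qquad \gamma=\frac{1+\kappa}{2},\qquad v=\log(|x|^2/2).$$
Under the measure $V_0^{-\beta}dx\,dz$, the density of $v$ is proportional to $e^{vd'/2}\Phi(e^v)^{-\beta'}$, and hence to $(\Phi_0/\Phi)^{\beta'}(e^v)$. This is constant on $[T/3,2T/3]$.

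Let $w=\delta/6$ and $p=\lfloor1/(1-q)\rfloor$. Then $\max(2,d/(2\nu))\le p\le2d^2$ and $pw\le T/3$. The shells
$$\mathcal S_i=\{v_i\le v<v_i+w\},\qquad v_i=T/3+(i-1)w,\qquad 1\le i\le p,$$
all have the same $V_0^{-\beta}$-mass, which we call $M_0$. By (15),
$$\int V_0^{-\beta}\le\frac{CM_0}{w(1-q)}\le Cd^3M_0. \tag{16}$$

### 5.2 Hiding bits in the shells

Fix a smooth even function $\vartheta:\mathbb R\to[0,1]$ that vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$. Let $\eta=c_0k^{-3}$, and define $h(y)=\eta\prod_{l=1}^k\vartheta(ky_l)$ on $\mathbb R^k$.

Split $\zeta\in\mathbb R^n$ into blocks $\zeta^1,\dots,\zeta^m\in\mathbb R^k$. Let $\xi=(\xi_{j,o})$ be an array with entries in $[0,1]$, indexed by $j\le m$ and $o\in\{\pm1\}^k$. With $\operatorname{sgn}0=1$, define
$$H_\xi(\zeta)=\sum_{j=1}^m\xi_{j,\operatorname{sgn}\zeta^j}\,h(\zeta^j).$$
This function is smooth, because $h$ vanishes near the coordinate hyperplanes. Its Hessian is block diagonal, and
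$$0\le H_\xi\le n,\qquad |\nabla H_\xi|^2\le Cn,\qquad \|\nabla^2H_\xi\|\le Ck^3\eta=Cc_0 .$$

Fix a nonzero smooth $\chi:\mathbb R\to[0,1]$ supported in $[1/4,3/4]$. On $\mathcal S_i$ use the coordinates
$$r=(v-v_i)/w,\qquad \zeta=z/\sqrt{\sigma_i},\qquad\text{where }\sigma_i=\Phi_0(e^{v_i})/d .$$
Given arrays $\xi^1,\dots,\xi^p$, let $V=V_0$ outside the shells, and on $\mathcal S_i$ let
$$V=V_0-\sigma_iP_{\xi^i},\qquad P_\xi(r,\zeta):=\chi(r)\big(n+H_\xi(\zeta)\big).$$

**Lemma 7.** *If $c_0$ is small enough, then $V\in\mathcal V$ for all choices of the arrays.*

*Proof.* On $\mathcal S_i$ we have $\sigma_i\le\kappa|x|^2/d$. The first two $x$-derivatives of $\chi(r)$ are bounded by $C/(\delta|x|)$ and $C/(\delta|x|)^2$. So the $xx$, $xz$ and $zz$ blocks of $\nabla^2(\sigma_iP_{\xi^i})$ have norms at most
$$\frac{Cn}{\delta^2d}\le Cc_0\delta,\qquad \frac{C\sqrt n}{\delta\sqrt d}\le C\sqrt{c_0\delta},\qquad Cc_0 ,$$
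with $C$ independent of $c_0$.

The associated quadratic form at $(\dot x,\dot z)$ is therefore at most $C\sqrt{c_0}\,(\delta|\dot x|^2+|\dot z|^2)$ in absolute value. The Hessian of $V_0$ is block diagonal, with slack $\delta/5$ in the $x$ block and $(\kappa-1)/2$ in the $z$ block. So the Hessian bounds hold for small $c_0$.

Finally, $V$ is smooth, $V\ge V_0/2>0$, and $V=V_0$ near the origin. $\blacksquare$

From now on $c_0$ is fixed, and constants may depend on it.

### 5.3 The mass of a shell

On $\mathcal S_i$ we have $V_0=\sigma_iA$, where $A(r,\zeta)=de^{qwr}+\gamma|\zeta|^2/2$. Under the normalized restriction of $V_0^{-\beta}$ to $\mathcal S_i$, the variable $r$ is uniform on $[0,1]$, and $\zeta$ given $r$ has density proportional to $A^{-\beta}$. This law does not depend on $i$. Write $\mathbb E_\circ$ for expectation under it. Then
$$\int_{\mathcal S_i}V^{-\beta}=M_0e^{f(\xi^i)},\qquad f(\xi):=\log\mathbb E_\circ(1-P_\xi/A)^{-\beta}.$$

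**Lemma 8.** *For every array $\xi$ and every index $(j,o)$,*
$$f(\xi)\ge cn,\qquad c\,\eta2^{-k}\le\frac{\partial f}{\partial\xi_{j,o}}\le C\eta2^{-k}.$$

*Proof.* The function $F(\tau)=\log\mathbb E_\circ(1-\tau P_\xi/A)^{-\beta}$ is convex on $[0,1]$, because the integrand is log-convex in $\tau$. Also $F(0)=0$.

Differentiating the identity $\int(a+\gamma|\zeta|^2/2)^{-\beta}d\zeta\propto a^{-\beta'}$ in $a$ gives $\mathbb E_\circ[\beta/A\mid r]=\beta'/(de^{qwr})\ge c$. Thus $F'(0)=\mathbb E_\circ[\beta P_\xi/A]\ge cn$. By convexity, $f(\xi)=F(1)\ge cn$ and $F'(1)\ge cn$.

Let $\mathbb E_\xi$ denote expectation under the perturbed law on the shell, and put $Z=\beta\chi/(A-P_\xi)$. Then $0\le Z\le2$ and $F'(1)\le2n\,\mathbb E_\xi Z$. So $c\le\mathbb E_\xi Z\le2$. We have
$$\frac{\partial f}{\partial\xi_{j,o}}=\mathbb E_\xi Z\cdot\tilde{\mathbb E}\big[h(\zeta^j)\mathbf 1\{\operatorname{sgn}\zeta^j=o\}\big],$$
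where $\tilde{\mathbb E}$ is $\mathbb E_\xi$ reweighted by $Z$.

Under $\tilde{\mathbb E}$, condition on $r$ and on the other blocks. The density of $y=\zeta^j$ is then proportional to
$$\big(a+\gamma|y|^2/2-e(y)\big)^{-\beta-1},\qquad\text{with } a\ge d/2\ \text{ and }\ 0\le e(y)\le1 .$$
Since $\beta\le d$, deleting $e(y)$ changes this density by a bounded factor.

After the deletion, the law is a mixture of the Gaussians $N(0,(\gamma\tau)^{-1}I_k)$, where $\tau$ is Gamma distributed with shape $\beta+1-k/2$ and rate $a$. Since $\mathbb E\tau\le3$, we have $\tau\le6$ with probability at least $1/2$. So all coordinates satisfy $|y_l|\ge2/k$ with probability at least $\frac12(1-C/k)^k\ge c$. Hence $c\eta\le\mathbb Eh\le\eta$ under this law. By symmetry, each orthant contributes a fraction $2^{-k}$ of $\mathbb Eh$. $\blacksquare$

### 5.4 Finding the heavy shell

Let $\theta=C_3\log d/(m\eta)$, with $C_3$ large. Since $m\eta\ge c\log^2d$, we have $\theta\le1/4$ for large $d$.

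Under $\mathbb P_0$, let all entries of all arrays be independent fair bits. Under $\mathbb P_i$, change only the entries of $\xi^i$, making them independent Bernoulli$(1/2+\theta)$ bits.

*Under $\mathbb P_i$, shell $i$ carries almost all the mass.* By Lemma 8 and a monotone coupling, the bias raises the mean of $f$ by at least $c\theta m\eta\ge7\log d$. The squared bounded differences of $f$ sum to at most $Cm\eta^22^{-k}\le C$. By McDiarmid's inequality and $p\le2d^2$, with probability $1-o(1)$ all the values $f(\xi^1),\dots,f(\xi^p)$ are within $\log d$ of their means.

On this event, $\mathcal S_i$ has at least $d^5$ times the mass of any other shell, and every shell has mass at least $M_0$. By (16), $\pi_V(\mathcal S_i)=1-o(1)$. The output $X$ of a correct sampler therefore satisfies
$$\mathbb P_i(X\in\mathcal S_i)\ge0.9-o(1). \tag{17}$$

*Each query carries little information.* Strengthen the oracle so that a query at $(x,z)\in\mathcal S_i$ reveals the $m$ bits $\xi^i_{j,\operatorname{sgn}z^j}$. These bits determine $V$ in a neighborhood of the query. Queries outside the shells reveal nothing about the arrays.

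Suppose the sampler makes at most $N$ expected queries on every instance, and let $N_i$ count its queries in $\mathcal S_i$. By Lemma 7, $\sum_i\mathbb E_0N_i\le N$.

Each newly revealed bit of $\xi^i$ contributes $-\frac12\log(1-4\theta^2)\le4\theta^2$ to the relative entropy between transcripts. All other bits contribute nothing. By the chain rule, the relative entropy of the transcript under $\mathbb P_0$ with respect to $\mathbb P_i$ is at most $4m\theta^2\,\mathbb E_0N_i$. The shells are disjoint, so Pinsker's and Jensen's inequalities give
$$\frac1p\sum_{i=1}^p\mathbb P_i(X\in\mathcal S_i)\le\frac1p+\sqrt{\frac{2m\theta^2N}{p}} .$$
Since $p\ge2$, comparison with (17) yields
$$N\ge\frac{cp}{m\theta^2}\ge\frac{c\,p\,m\,\eta^2}{\log^2d}\ge c\,\frac d\nu\cdot\frac{\delta^3d}{\log^9d}.$$
Finally, $\delta^3d^2/\nu=\mathcal N-1\ge\mathcal N/2$. This completes the proof of Theorem 1. $\blacksquare$

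**Remark.** The proof also applies if a query returns all derivatives of $V$. Using only two adjacent shells gives the bound $c\delta^3d/\log^9d$, even though the scale of the target is then known up to a constant factor. The extra factor $d/\nu$ is the cost of finding that scale.

## 6. The spectral gap: proof of Theorem 3

**(a)** The assumption says $\Delta>1$. Give $(x,t)$ the joint density proportional to $t^{\beta-1}e^{-tV(x)}$. Lemma 4(1) states that $\operatorname{Var}(tV\mid t)\le bd$. So the negative log-density of $t$ has second derivative
$$\frac{\beta-1-\operatorname{Var}(tV\mid t)}{t^2}\ge\frac{\Delta-1}{t^2}.$$
For a test function $f$, let $g(t)=\mathbb E[f\mid t]$. Then $g'=-\operatorname{Cov}(f,V\mid t)$, so $t^2g'(t)^2\le bd\operatorname{Var}(f\mid t)$. The one-dimensional Brascamp–Lieb inequality gives
$$\operatorname{Var}g\le\frac{bd}{\Delta-1}\,\mathbb E\operatorname{Var}(f\mid t).$$
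Now use the law of total variance, (2), and $\mathbb E[1/t\mid x]=V(x)/(\beta-1)$:
$$\operatorname{Var}_{\pi_V}f\le\frac{\beta-1}{\Delta-1}\,\mathbb E\frac{|\nabla f|^2}{t}=\frac{\mathbb E_{\pi_V}[V|\nabla f|^2]}{\Delta-1}.$$
This is the claim, since $\Delta-1=(\nu-\nu_*-2)/2$.

**(b)** The assumption says $\delta^3d\ge\log^6d$. Take the potential $V$ of Section 5 with all bits equal to zero, and let $Z_V=\int V^{-\beta}$. On $\mathcal S_1$, let $g$ be a fixed smooth function of $r$ that is supported in $(0,1)$ and equals $1$ on $[1/4,3/4]$. Put $g=0$ elsewhere.

The first two shells have equal mass, so $\pi_V(g=0)\ge1/2$. By Lemma 8, $\pi_V(g=1)\ge M_0(e^{cn}-1)/Z_V$. Hence
$$\operatorname{Var}_{\pi_V}g\ge\frac{M_0(e^{cn}-1)}{2Z_V}.$$

Wherever $\nabla g\ne0$ we have $V=V_0=\sigma_1A$, and so $V|\nabla g|^2\le CA/(\delta^2d)$. Also $\mathbb E_\circ[A\mid r]=\frac{\beta-1}{\beta'-1}de^{qwr}\le Cd$. Therefore $\mathbb E_{\pi_V}[V|\nabla g|^2]\le CM_0/(\delta^2Z_V)$, and
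$$\lambda(V)\le\frac{C}{\delta^2(e^{cn}-1)}\le e^{-c'\delta^3d}.$$
Since $\delta^3d=(\nu_*-\nu)^3/d^2$, the proof is complete. $\blacksquare$

## References

1. Y. He, T. Farghly, K. Balasubramanian, M. A. Erdogdu. Mean-square analysis of discretized Itô diffusions for heavy-tailed sampling. arXiv, March 2023.
2. K. Chandrasekaran, A. Deshpande, S. Vempala. The limit of convexity based isoperimetry: sampling harmonic-concave functions. arXiv:0906.2448.
3. Y. He, A. Mousavi-Hosseini, K. Balasubramanian, M. A. Erdogdu. A separation in heavy-tailed sampling: Gaussian vs. stable oracles for proximal samplers. arXiv:2405.16736.
4. F. Milinanni, T. Farghly, J. Yang. Rapid mixing of stereographic MCMC for heavy-tailed sampling. arXiv:2610.18513.
5. A. Mousavi-Hosseini, T. Farghly, Y. He, K. Balasubramanian, M. A. Erdogdu. Towards a complete analysis of Langevin Monte Carlo: beyond Poincaré inequality. COLT 2023.
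6. OpenAI. Subpolynomial query complexity for well-conditioned log-concave sampling. Preprint, github.com/openai/math, September 2026.
7. W. Guo, B. Yuan, Y. He, J. Liang, M. Tao, Y. Chen. Subpolynomial-query proximal sampling beyond log-concavity. arXiv:2611.03442.
8. J. Fan, B. Yuan, Y. Chen. Improved dimension dependence of a proximal algorithm for sampling. COLT 2023.
9. S. Bobkov, M. Ledoux. Weighted Poincaré-type inequalities for Cauchy and other convex measures. Annals of Probability 37, 2009.
10. M. Fradelizi, M. Madiman, L. Wang. Optimal concentration of information content for log-concave densities. arXiv:1508.04093.
11. A. Gelman, X.-L. Meng. Simulating normalizing constants: from importance sampling to bridge sampling to path sampling. Statistical Science 13, 1998.
12. F. Chen, S. Chewi, C. Daskalakis, A. Rakhlin. High-accuracy sampling for diffusion models and log-concave distributions. arXiv:2602.01338.
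13. R. Ge, H. Lee, J. Lu. Estimating normalizing constants for log-concave distributions: algorithms and lower bounds. STOC 2020.
14. D. Bakry, I. Gentil, M. Ledoux. *Analysis and Geometry of Markov Diffusion Operators.* Springer, 2014.
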